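\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[textwidth=14cm,hcentering]{geometry}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Gq}{G_{\QQ}}
\newcommand{\GT}{\widehat{GT}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\numberwithin{equation}{section}
\newcounter{Par}[subsection]
\renewcommand{\thePar}{\thesubsection.\arabic{Par}}
\newcommand{\Par}{\medskip\noindent\refstepcounter{Par}\textbf{\thePar.}\ }

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theoU}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
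\newtheorem{rem}[theo]{Remark}

\title[Belyi points and stack inertia]{On the Grothendieck--Teichm\"uller action on Belyi points and stack inertia of moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The profinite Grothendieck--Teichm\"uller group $\GT$ permutes dessins d'enfants, but it is not known to respect the algebraic curves that carry them. We prove a dichotomy. An element of $\GT$ either acts on all dessins of genus zero as a single Galois automorphism, or sends the dessins drawn on any fixed curve to a \emph{Zariski dense} subset of the moduli space.

We deduce that stack inertia cuts out the absolute Galois group. For any non-trivial finite group $G$, an element of $\GT$ belongs to $\mathrm{Gal}(\bar\QQ/\QQ)$ if and only if it sends the special loci $\M_g(G)$ of large genus into the locus of curves with a non-trivial automorphism.
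\end{abstract}

\maketitle

\noindent{\footnotesize\emph{Mathematics Subject Classification (2020).} 11R32, 11G32, 14H10, 14H30, 05D10.}

\noindent{\footnotesize\emph{Keywords.} Grothendieck--Teichm\"uller group, stack inertia, special loci, Belyi maps, Hales--Jewett theorem.}

\section{Introduction}

Let $\M_{g,m}$ be the moduli stack of curves of genus $g$ with $m$ marked points, where $2g-2+m>0$, and let $\Gq=\mathrm{Gal}(\bar\QQ/\QQ)$. The work of Belyi, Drinfel'd and Ihara \cite{Bel79,Dri90,Iha94} provides inclusions
\[
\Gq\subset\GT\subset\Out\bigl[\pi_1^{et}(\PP^1_{\bar\QQ}\setminus\{0,1,\infty\})\bigr],
\]
and a central problem of Grothendieck's programme \cite{Gro97} is to recognise the subgroup $\Gq$ by means of the moduli of curves.

A \emph{marked dessin} $D$ is a Belyi map $\beta\colon X\to\PP^1$ together with $m$ distinct points of $\beta^{-1}\{0,1,\infty\}$. Forgetting $\beta$ leaves a point $[D]\in\M_{g,m}(\bar\QQ)$, its \emph{Belyi point}, and every $\bar\QQ$-point arises in this way infinitely often. Since $\GT$ acts on marked dessins, each $\sigma\in\GT$ defines a multivalued transformation of $\M_{g,m}(\bar\QQ)$:
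\begin{equation}\label{eq:corr}
\sigma[x]=\{\,[\sigma D]\ :\ [D]=x\,\}.
\end{equation}
If $\sigma\in\Gq$, this set consists of the conjugate of $x$ alone. In particular a Galois element preserves the \emph{special locus} $\M_g(G)$ of curves whose stack inertia group, that is, whose automorphism group, contains a copy of $G$.

Curves with automorphisms have long been used to produce equations satisfied by $\Gq$ inside $\GT$, see \cite{LS97,NT03,Sch06}. Collas and Maugeais \cite{CM14} describe the Galois action on cyclic stack inertia by $\chi$-conjugacy, and they propose to search the stack inertia stratification for further Galois equations in higher genus. Several additional relations once proposed for $\Gq$ have since been shown to hold on all of $\GT$, which acts on the Teichm\"uller tower in every genus, see \cite{Sch26}. Exact descriptions of $\Gq$ are known in two other forms. Pop \cite{Pop19} uses automorphisms of the fundamental group functor on categories that contain all small open subsets of a surface. Hoshi, Mochizuki and Tsujimura \cite{HMT25}, building on \cite{Tsu20}, construct the conjugacy class of $\Gq$ in $\GT$ from conditions on closed subgroups and on their systems of Belyi diagrams.

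\bigskip

Our main result concerns a single element of $\GT$ and a single point of a single moduli space, see Theorem \ref{theo:dense}:

\begin{theoU}[A]
For every $\sigma\in\GT$, exactly one of the following holds.
\begin{enumerate}
\item There is $\tau\in\Gq$ such that $\sigma D=\tau D$ for every marked dessin $D$ of genus $0$.
\item For every $(g,m)$ and every $x\in\M_{g,m}(\bar\QQ)$, the set $\sigma[x]$ is Zariski dense in $\M_{g,m}$.
\end{enumerate}
\end{theoU}

Thus any algebraic constraint on the images of one curve produces an automorphism of the field $\bar\QQ$. It suffices, for example, that the dessins on one elliptic curve be sent to finitely many $j$-invariants, or that the dessins on the Klein quartic be sent into some hypersurface of $\M_3$.

Stack inertia in higher genus then removes the restriction to genus $0$, see Theorem \ref{theo:inertia}:

\begin{theoU}[B]
Let $G$ be a non-trivial finite group. An element $\sigma\in\GT$ belongs to $\Gq$ if and only if, for all large $g$ and all $x\in\M_g(G)(\bar\QQ)$, every curve in $\sigma[x]$ has a non-trivial automorphism.
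\end{theoU}

So the stack inertia conditions in higher genus are \emph{complete}: they define $\Gq$ inside $\GT$, and those coming from involutions already do so. One does not even have to ask that the inertia group be preserved, only that it stay non-trivial.

\bigskip

The pentagon relation enters once, to show that $\GT$ respects the composition of Belyi maps (\S\ref{sub:comp}). This is a form of the tripod synchronisation of \cite{HM22,Tsu20}, and we include a proof. It reduces Theorem (A) to the case where one cross-ratio has finitely many images. We regard these images as \emph{colours} on the set of quadruples with that cross-ratio. The Hales--Jewett theorem then yields large configurations on which $\sigma$ is additive (\S\ref{sub:linear}), and lifting along $z\mapsto z^2$ turns additivity into multiplicativity (\S\ref{sub:galois}). For Theorem (B) we dominate an arbitrary dessin by a $G$-curve, and we detect the $G$-action through triple covers (\S\ref{sec:inertia}).

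These results do not decide whether $\GT=\Gq$. The conditions of Theorem (B) are infinitely many, and they refer to the algebraic structure of the curves. They do show that the equality is equivalent to a positive answer to the following question:

\medskip
{\itshape Is the existence of a non-trivial automorphism of the underlying curve a $\GT$-invariant of dessins?}

\section{Grothendieck--Teichm\"uller Action on Belyi Points}

We define the action of $\GT$ on marked dessins and prove that it is compatible with composition. We also construct the Belyi maps needed later.

Throughout, $k=\bar\QQ$. Curves are smooth, projective and connected over $k$, and fundamental groups are \'etale. We put $T=\PP^1\setminus\{0,1,\infty\}$ and $\Pi=\pi_1(T)$. A \emph{Belyi map} is a finite map $\beta\colon X\to\PP^1$ that is \'etale over $T$, and its \emph{cusps} are the points of $\beta^{-1}\{0,1,\infty\}$.

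\subsection{Cuspidal Isomorphisms}

Consider pairs $(X,S)$, where $S\subset X(k)$ is finite and non-empty and $X\setminus S$ is hyperbolic. The points of $S$ correspond to the conjugacy classes of inertia subgroups of $\pi_1(X\setminus S)$. An inertia subgroup is its own normaliser, and it is determined by any of its open subgroups, see \cite[Prop.~1.2]{Moc07}.

\begin{defi}
A \emph{cuspidal isomorphism} $\alpha\colon(X,S)\to(X',S')$ is an outer isomorphism $\pi_1(X\setminus S)\to\pi_1(X'\setminus S')$ that induces a bijection between the inertia subgroups. It determines a bijection $\varphi\colon S\to S'$.
\end{defi}

\Par There are two operations on cuspidal isomorphisms.

\emph{Filling.} Let $S_0\subset S$ be non-empty with $X\setminus S_0$ hyperbolic. Dividing by the inertia groups at $S\setminus S_0$ gives a cuspidal isomorphism $(X,S_0)\to(X',\varphi(S_0))$.

\emph{Lifting.} Let $p\colon Y\to X$ be finite and \'etale outside $S$, with open subgroup $H$. The subgroup $\alpha(H)$ defines a cover $p'\colon Y'\to X'$, the \emph{lift of $p$}. The restriction of $\alpha$ to $H$ is a cuspidal isomorphism $(Y,p^{-1}S)\to(Y',p'^{-1}S')$, whose bijection $\psi$ satisfies
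\begin{equation}\label{eq:lift}
p'\circ\psi=\varphi\circ p .
\end{equation}
These data are unique up to an isomorphism of $Y'$ over $X'$. The covers $p$ and $p'$ have the same degree and monodromy group, and $\psi$ preserves ramification indices. The curves $Y$ and $Y'$ have the same genus.

Lifting is transitive, and it commutes with filling at points over which $p$ is \'etale.

\Par We use the following properties of $\GT$, see \cite{Dri90,Iha94,HS00}.
\begin{enumerate}[label=(GT\arabic*)]
\item $\GT$ is a subgroup of $\Out(\Pi)$ that contains $\Gq$. Its elements are cuspidal automorphisms of $(\PP^1,\{0,1,\infty\})$. They fix the three points and commute with the outer action of $\mathfrak S_3=\Aut(T)$.
\item Each $\sigma\in\GT$ is induced, through the forgetful maps $\M_{0,5}\to\M_{0,4}=T$, by an automorphism $\tilde\sigma$ of $\pi_1(\M_{0,5}\otimes k)$ that preserves the conjugacy class of the inertia groups of each of the ten boundary divisors.
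\end{enumerate}

Let $\beta\colon X\to\PP^1$ be a Belyi map and let $\sigma\in\GT$. Lifting $\sigma$ along $\beta$ gives a Belyi map $\sigma\beta\colon X'\to\PP^1$, a cuspidal isomorphism $\sigma_\beta$, and a bijection $\varphi_\beta$ from the cusps of $\beta$ to those of $\sigma\beta$.

\begin{defi}
A \emph{marked dessin} is the isomorphism class of a tuple $D=(X,\beta,x_1,\dots,x_m)$, where the $x_i$ are distinct cusps of $\beta$. We put
\[
\sigma D=(X',\sigma\beta,\varphi_\beta(x_1),\dots,\varphi_\beta(x_m)).
\]
\end{defi}

This is an action of $\GT$, and $\Gq$ acts by conjugation of coefficients. The sets $\sigma[x]$ are defined by Eq.~\eqref{eq:corr}. Zariski density refers to the coarse moduli space over $k$.

\subsection{Composition of Belyi Maps}\label{sub:comp}

Write $\M_{0,5}\otimes k=T_2=(T\times T)\setminus\Delta$, with coordinates $(x,y)$. Its compactification is the blow-up of $\PP^1\times\PP^1$ at $(0,0)$, $(1,1)$ and $(\infty,\infty)$. Let $E$ be the exceptional curve over $(0,0)$.

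\Par Let $q\colon T_2\to T$ be a forgetful map. The kernel of $q$ on $\pi_1$ is the fundamental group of the fibre, and it is generated by the inertia groups of the four boundary divisors that are sections of $q$. Let $I$ be such an inertia group. It is its own normaliser in the kernel, and its decomposition group maps onto $\Pi$. Hence the normaliser $N(I)$ is the decomposition group, and $q$ identifies $N(I)/I$ with $\Pi$. Every boundary divisor is a section of some forgetful map.

The functions $x$, $y$ and $x/y$ are forgetful maps, and $E$ is a section of $x/y$.

\begin{lem}\label{lem:three}
An automorphism of $\pi_1(T_2)$ that preserves the ten conjugacy classes of inertia groups induces the same outer automorphism of $\Pi$ through $x$, $y$ and $x/y$.
\end{lem}

\begin{proof}
It preserves the three kernels, so it induces three outer automorphisms. Suppose that two of the maps have a common section on which they agree, with inertia group $I$. They define the same surjection $N(I)\to\Pi$ up to conjugacy. After an inner modification the automorphism preserves $I$, hence $N(I)$, so the two induced outer automorphisms are equal. Apply this to the section $\Delta$ of $x$ and $y$, and to the section $\{y=1\}$ of $x$ and $x/y$.
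\end{proof}

\Par Let $\beta\colon X\to\PP^1$ be a Belyi map of genus $0$, and let $a,b,c$ be distinct cusps. Identify $X$ with $\PP^1$ by sending $a,b,c$ to $0,1,\infty$, and identify $X'$ with $\PP^1$ by means of their images under $\varphi_\beta$. Filling all other cusps in $\sigma_\beta$ gives an element $\sigma(\beta;a,b,c)\in\Out(\Pi)$.

\begin{prop}\label{prop:sync}
For $\sigma\in\GT$ one has $\sigma(\beta;a,b,c)=\sigma$.
\end{prop}

The argument follows the method of \cite{HM22,Tsu20}. We need it for elements that may move the dessin.

\begin{proof}
By (GT1) we may compose $\beta$ with an element of $\mathfrak S_3$ and assume $\beta(a)=0$. Let $n$ be the ramification index at $a$, and write $s'=\varphi_\beta(s)$.

Choose $\tilde\sigma$ so that it preserves an inertia group $I_\Delta$ of the diagonal, and identify the targets of $x$ and $y$ through $N(I_\Delta)$. Then $\tilde\sigma$ induces $\sigma\times\sigma$ on the quotient $\Pi\times\Pi$, for one representative $\sigma\in\Aut(\Pi)$. Let $H\subset\Pi$ be the subgroup of $\beta$. The preimages of $H\times H$ and $\sigma H\times\sigma H$ are the fundamental groups of
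\[
V=(\beta\times\beta)^{-1}(T_2)\quad\text{and}\quad V'=(\sigma\beta\times\sigma\beta)^{-1}(T_2),
\]
and $\tilde\sigma$ restricts to an isomorphism $\pi_1(V)\to\pi_1(V')$.

The divisorial valuations of $k(V)$ above the boundary divisors of $T_2$ correspond to the $\pi_1(V)$-conjugacy classes of inertia groups $I\subset\pi_1(T_2)$, with inertia groups $I\cap\pi_1(V)$. So $\tilde\sigma$ matches them with those of $k(V')$, in the following way.
\begin{enumerate}
\item Above $\Delta$ lie the components of $X\times_{\PP^1}X$. The diagonal corresponds to $I_\Delta$, so it goes to the diagonal of $X'\times X'$.
\item For a cusp $s$, the divisor $\{s\}\times X$ goes to $\{s'\}\times X'$, because $s$ is determined by the image of its inertia group in $H\times 1$. The same holds for $X\times\{s\}$.
\item A valuation above an exceptional curve is centred at a pair of cusps $(s,t)$, which is determined by the two projections of its inertia group. It goes to a valuation centred at $(s',t')$. When $s=t$ there is only one such valuation, the exceptional curve over $(s,s)$, since $\beta\times\beta$ has the local form $(z_1,z_2)\mapsto(z_1^e,z_2^e)$.
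\end{enumerate}

The chosen coordinates make $V$ and $V'$ open subsets of $T_2$. The kernel of $\pi_1(V)\twoheadrightarrow\pi_1(T_2)$ is generated by the inertia groups of the non-diagonal components in (i) and of the divisors in (ii) with $s\neq a,b,c$, and likewise for $V'$. Hence $\tilde\sigma$ descends to an automorphism $\alpha$ of $\pi_1(T_2)$ that preserves the ten inertia classes. It induces $\sigma(\beta;a,b,c)$ through the first coordinate $z_1$. By Lemma \ref{lem:three} it does so through $z_1/z_2$ as well.

Let $E_X$ be the exceptional curve over $(a,a)$, with coordinate $w=z_1/z_2$. The map $E_X\to E$ is $w\mapsto w^n$. So the decomposition group of $E_X$ in $\pi_1(V)$, modulo inertia, is the subgroup
\[
\pi_1\bigl(\PP^1\setminus(\{0,\infty\}\cup\mu_n)\bigr)\subset\Pi .
\]
The same holds for $E_{X'}$. As $\tilde\sigma$ induces $\sigma$ through $x/y$, it induces between these subgroups a lift of $\sigma$ along $w\mapsto w^n$. On each of them, the homomorphism to $\Pi$ defined by $z_1/z_2$ fills the points of $\mu_n\setminus\{1\}$. Hence this lift fixes the cusp $1$, and
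\[
\sigma(\beta;a,b,c)=\sigma(w^n;0,1,\infty).
\]
This proves the proposition when $n=1$. The map $w^n$ is unramified at $1$, so this case gives $\sigma(w^n;1,0,\infty)=\sigma$. By (GT1) we get $\sigma(w^n;0,1,\infty)=\sigma$, and the general case follows.
\end{proof}

Call a Belyi map $h\colon\PP^1\to\PP^1$ \emph{normalised} if $0,1,\infty$ are cusps; over $\QQ$ these are the Belyi-extending maps of \cite{Woo06}. Unless stated otherwise, we then choose the coordinate on the source of $\sigma h$ so that $\varphi_h$ fixes $0,1,\infty$. By Proposition \ref{prop:sync}, $\sigma$ is a filling of $\sigma_h$. Lifting this fact along a Belyi map gives:

\begin{cor}\label{cor:comp}
Let $h$ be normalised and let $\beta$ be a Belyi map of any genus. Then $\sigma\beta$ is the lift of $\beta$ by $\sigma_h$, and $\sigma_\beta$ is a filling of $\sigma_{h\circ\beta}$. In particular $\sigma(h\circ\beta)=\sigma h\circ\sigma\beta$, the map $\varphi_{h\circ\beta}$ extends $\varphi_\beta$, and $\sigma\beta\circ\varphi_{h\circ\beta}=\varphi_h\circ\beta$.
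\end{cor}

\subsection{Separating Belyi Maps}

A Belyi map \emph{separates} a finite set $R$ if it is injective on $R$ and has no cusp in $R$. The next lemma adds injectivity to the noncritical Belyi theorem of \cite{Moc04} in genus $0$, by estimates of the same kind.

\begin{lem}\label{lem:belyi}
Let $S$ and $R$ be disjoint finite subsets of $\PP^1(k)$. There is a Belyi map $\PP^1\to\PP^1$ that separates $R$ and has all points of $S$ as cusps.
\end{lem}

\begin{proof}
Fix an embedding $k\subset\mathbb C$. We may assume $R=\{r_1,\dots,r_n\}\subset k$ with $n\geq1$. Let $v$ be the polynomial of degree $<n$ with $v(r_j)=j$. For rational $\epsilon\geq0$ put $p_\epsilon=\prod_j(z-r_j)+\epsilon v$, and let $B_\epsilon$ consist of $p_\epsilon(S)$ and the branch values of $p_\epsilon$. Then $0\notin B_0$.

Apply continuity in $\epsilon$ to each of the finitely many conjugates of $(S,r_1,\dots,r_n)$. We find a rational $\rho>0$ such that, for all small $\epsilon$, the set $A$ of conjugates of the numbers $1/b$ with $b\in B_\epsilon$ lies in the disc $|z|\leq\rho$. For small $\epsilon>0$, the function $1/p_\epsilon$ sends $R$ injectively into $[6\rho,\infty)$. It therefore suffices to find a Belyi polynomial that maps $A$ into $\{0,1\}$ and is strictly increasing and $>1$ on this half-line. We follow Belyi's algorithm.

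Suppose that $A$ has an element of maximal degree $d\geq2$, with monic minimal polynomial $P$. Replace $A$ by the union of $P(A)$ and the finite branch values of $P$, and replace $\rho$ by $(2\rho)^d$. The new set lies in the new disc by the Gauss--Lucas theorem. The polynomial $P$ is strictly increasing on $[6\rho,\infty)$, with values at least $(5\rho)^d\geq6(2\rho)^d$. The number of elements of degree $d$ drops and no higher degree appears, so we eventually reach $A\subset\QQ$.

Now $z\mapsto(z+\rho)/2\rho$ moves $A$ into $[0,1]$ and the half-line into $[2,\infty)$. If $A$ has a point in $(0,1)$, write it as $a/(a+b)$ with $a,b$ positive and even. Apply the polynomial $cz^a(1-z)^b$ that takes the value $1$ there; note that $c\geq1$. It preserves $[0,1]$ and $\{0,1\}$, has finite branch values $0$ and $1$, and maps $[2,\infty)$ increasingly into itself. It lowers the number of points of $A$ in $(0,1)$, and we conclude by induction.
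\end{proof}

\section{Rigidity and Density in Moduli}

This section proves Theorem (A). Fix $\sigma\in\GT$. For $\xi\in T(k)$ and a finite set $\Xi\subset T(k)\setminus\{\xi\}$, put
\[
\Lambda(\xi,\Xi)=\{\varphi_h(\xi)\ :\ h\text{ is normalised, has $\xi$ as a cusp, and separates }\Xi\}.
\]
The core of the proof is the following rigidity statement.

\begin{prop}\label{prop:rigid}
If one of the sets $\Lambda(\xi,\Xi)$ is finite, then there is $\tau\in\Gq$ with $\sigma D=\tau D$ for all marked dessins $D$ of genus $0$.
\end{prop}

In \S\ref{sub:linear} and \S\ref{sub:galois} we assume that $\Lambda=\Lambda(\xi,\Xi)$ is finite.

\subsection{Linear Configurations}\label{sub:linear}

\begin{defi}
A \emph{pattern} is a pair $(S,R)$ of disjoint finite subsets of $k$ with $S\neq\emptyset$. A Belyi map $\beta\colon\PP^1\to\PP^1$ \emph{realises} it if the points of $S\cup\{\infty\}$ are cusps and $\beta$ separates $R$.
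\end{defi}

Every pattern is realised, by Lemma \ref{lem:belyi}. Given a realisation, we take any coordinate on the source of $\sigma\beta$ for which $\varphi_\beta(\infty)=\infty$. Then $\varphi_\beta$ restricts to an injection $S\to k$.

\Par Let $a\neq b$ in $k$ and put $z(e)=(1-e)a+eb$. If $\beta$ realises the pattern $(\{a,b,z(\xi)\},z(\Xi))$, then $\beta\circ z$ is one of the maps in the definition of $\Lambda$. Hence
\begin{equation}\label{eq:colour}
\varphi_\beta(z(\xi))=(1-\lambda)\varphi_\beta(a)+\lambda\varphi_\beta(b)\qquad\text{for some }\lambda\in\Lambda.
\end{equation}

Recall the Hales--Jewett theorem \cite{HJ63}. Given a finite alphabet $\mathcal A$ and a finite number of colours, there is $N$ such that every colouring of $\mathcal A^N$ has a monochromatic \emph{line}. A line is obtained by fixing the letters outside a non-empty set $J$ of positions, and putting one variable letter in all positions of $J$. We use it with independent coefficients in order to keep $R$ away from the cusps, as is done for induced forms of van der Waerden's theorem, see \cite{Spe75}.

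\begin{lem}\label{lem:linear}
For every pattern $(S,R)$ there is a pattern $(S_1,R_1)$ with the following property. If $\beta$ realises $(S_1,R_1)$, there are $c,c'\in k$, $d\in k^*$ and a $\QQ$-linear map $L\colon k\to k$ such that $c+dS\subset S_1$, $c+dR\subset R_1$ and
\[
\varphi_\beta(c+ds)=c'+L(s)\qquad\text{for all }s\in S.
\]
\end{lem}

\begin{proof}
After a translation we may assume $0\in S$. Choose $w\in k$ outside the $\QQ$-span of $S\cup R$. Write each of a finite set of generators for the $\ZZ$-linear relations in $S$ as $s_1+\dots+s_i=s'_1+\dots+s'_j$, with repetitions allowed. Let $S^+$ be obtained from $S$ by adding $w$ and the sums of $w$ with the partial sums of either side. Then $S^+\cap R=\emptyset$.

Call $\psi\colon S^+\to k$ additive if $\psi(p+q)=\psi(p)+\psi(q)$ for all $(p,q)$ in
\[
\mathcal A=\{(p,q)\in S^+\times S^+\ :\ p+q\in S^+\}.
\]
An additive map respects all the relations in $S$, so it agrees on $S$ with a $\QQ$-linear map $k\to k$.

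Take $N$ from the Hales--Jewett theorem for $\mathcal A$ and $|\Lambda|$ colours. Let $F$ be a number field containing $S^+$, $R$, $\xi$ and $\Xi$. Choose $t,t',t_1,\dots,t_N\in k$ linearly independent over $F$. For a word $\omega=((p_i,q_i))_i\in\mathcal A^N$, put
\[
P_\omega=t+\sum t_ip_i,\qquad Q_\omega=t'+\sum t_iq_i,\qquad
z_\omega(e)=\frac{1-e}{1-\xi}\,P_\omega+\frac e\xi\,Q_\omega ,
\]
so that $z_\omega(\xi)=P_\omega+Q_\omega$ and $z_\omega(0)\neq z_\omega(1)$. Define
\begin{align*}
S_1&=\{z_\omega(e)\ :\ \omega\in\mathcal A^N,\ e\in\{0,1,\xi\}\},\\
R_1&=\{z_\omega(e)\ :\ \omega\in\mathcal A^N,\ e\in\Xi\}\\
&\qquad\cup\Bigl\{t+t'+\sum t_ir_i\ :\ r_i\in S^+\cup R,\text{ some }r_i\in R\Bigr\}.
\end{align*}
These sets are disjoint. Indeed the coefficient of $t'$ in $z_\omega(e)$ is $e/\xi$, and all coefficients of the $t_i$ in $z_\omega(\xi)$ lie in $S^+$.

Let $\beta$ realise $(S_1,R_1)$. Colour $\omega$ by the element $\lambda$ of Eq.~\eqref{eq:colour} for $a=z_\omega(0)$ and $b=z_\omega(1)$. Take a monochromatic line, and put $d=\sum_{i\in J}t_i\neq0$. Along this line $P_\omega=P_0+dp$ and $Q_\omega=Q_0+dq$, where $(p,q)\in\mathcal A$ is the variable letter. With $c=P_0+Q_0$ we obtain
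\[
\varphi_\beta\bigl(c+d(p+q)\bigr)=(1-\lambda)\,\varphi_\beta\Bigl(\frac{P_0+dp}{1-\xi}\Bigr)+\lambda\,\varphi_\beta\Bigl(\frac{Q_0+dq}{\xi}\Bigr).
\]
The right side is a function of $p$ plus a function of $q$. Comparing the letters $(p,q)$, $(p,0)$, $(0,q)$ and $(0,0)$ shows that $\psi(s)=\varphi_\beta(c+ds)-\varphi_\beta(c)$ is additive. The inclusions $c+dS\subset S_1$ and $c+dR\subset R_1$ hold by construction.
\end{proof}

\Par The same conclusion can be reached on finitely many covers at once.

\begin{lem}\label{lem:up}
Let $(S,R)$ be a pattern and let $\mathcal F$ be a finite set of non-constant rational functions. There is a pattern $(S_2,R_2)$ with $0,1\in S_2$ such that the following holds for every $\beta$ realising it and every $f\in\mathcal F$.
\begin{enumerate}
\item The branch values of $f$ are cusps of $\beta$.
\item There are $c\in k$ and $d\in k^*$ such that $f(c+dS)\subset S_2$, and the Belyi map $\beta_1(z)=\beta(f(c+dz))$ realises $(S,R)$.
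\item On $S$ one has $\varphi_{\beta_1}=c'+L$ with $L$ a $\QQ$-linear map. The lift $f'$ of $f$ by $\sigma_\beta$ satisfies
\begin{equation}\label{eq:up}
f'\bigl(c'+L(s)\bigr)=\varphi_\beta\bigl(f(c+ds)\bigr)\qquad\text{for all }s\in S.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Take $(S_1,R_1)$ from Lemma \ref{lem:linear}. Its translates have the same property. Let $B$ consist of $0,1,\infty$, the branch values of all $f\in\mathcal F$, and the points $f(\infty)$.

A non-constant rational function has no period in characteristic $0$. So for all but finitely many $t\in k$, the function $f$ is injective on $t+(S_1\cup R_1)$ and avoids there any given finite set of values. Choose such numbers $t_f$ one after another, so that the sets $f(t_f+(S_1\cup R_1))$ are disjoint from $B$ and from each other. Put
\[
S_2=(B\setminus\{\infty\})\cup\bigcup_f f(t_f+S_1),\qquad R_2=\bigcup_f f(t_f+R_1).
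\]
If $\beta$ realises $(S_2,R_2)$, then $\beta\circ f$ is a Belyi map that realises $(t_f+S_1,t_f+R_1)$. Apply Lemma \ref{lem:linear} to it. Eq.~\eqref{eq:up} is then an instance of Eq.~\eqref{eq:lift}.
\end{proof}

\subsection{From Linear Maps to Galois Automorphisms}\label{sub:galois}

\begin{lem}\label{lem:field}
Every pattern $(S,R)$ with $0,1\in S$ is realised by a normalised Belyi map $h$ such that $\varphi_h$ agrees on $S$ with an element of $\Gq$.
\end{lem}

\begin{proof}
Let $F$ be a number field containing $S$. A polynomial map on the $\QQ$-vector space $F$ that vanishes outside a finite set is zero. So we may enlarge $S$ inside $F\setminus R$ until polynomial maps $F\to k$ of degree $\leq2$ are determined by their values on $S$.

Apply Lemma \ref{lem:up} to $f(z)=z^2$. By Lemma \ref{lem:linear} and affine changes of coordinates, the pattern $(S_2,R_2)$ has a realisation $\beta$ for which $\varphi_\beta$ agrees on $S_2$ with a $\QQ$-linear map $M$. The lift $f'$ is a double cover branched over $0$ and $\infty$, with $f'(\infty)=\infty$. Choose its coordinate so that $f'(z)=z^2$. Then Eq.~\eqref{eq:up} reads
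\[
\bigl(c'+L(s)\bigr)^2=M\bigl((c+ds)^2\bigr).
\]
This holds on $S$, hence on all of $F$. Polarising the quadratic parts gives
\[
L(s)L(s')=M(d^2ss')=L(1)L(ss')\qquad\text{for all }s,s'\in F.
\]
As $c'+L$ is injective on $S$, we have $L(1)\neq0$. So $L/L(1)$ is a field embedding of $F$, and it extends to an element of $\Gq$. The map $h(z)=\beta((c+dz)^2)$ realises $(S,R)$, and in the normalised coordinate $\varphi_h=L/L(1)$ on $S$.
\end{proof}

\begin{lem}\label{lem:covers}
Let $\mathcal F$ be a finite set of non-constant rational functions. There are $\tau\in\Gq$ and a normalised $h$, whose cusps include the branch values of all $f\in\mathcal F$, such that the lift $f'$ of each $f$ by $\sigma_h$ is isomorphic to $\tau f$ as a cover of $\PP^1$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:up} with $R=\emptyset$ and $S=\{0,1,\dots,n\}$, where $n>2\deg f$ for all $f\in\mathcal F$. Realise $(S_2,R_2)$ as in Lemma \ref{lem:field}, with $\varphi_h=\tau$ on $S_2$. Then Eq.~\eqref{eq:up} gives
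\[
f'\bigl(c'+sL(1)\bigr)=(\tau f)\bigl(\tau c+s\,\tau d\bigr)\qquad\text{for }s=0,\dots,n,
\]
with $L(1)\neq0$. Both sides are rational functions of $s$ of degree $\deg f$, so they are identical.
\end{proof}

It remains to take the marked points into account.

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
For each $D$ the set $\{\tau\in\Gq:\tau D=\sigma D\}$ is closed. By compactness it suffices to find one $\tau$ for finitely many Belyi maps $f\colon\PP^1\to\PP^1$, with all their cusps marked.

For each such $f$ choose a point $a$ that is not a cusp, and an integer $\ell>\deg f$. For each cusp $b$ let $\kappa_b\colon\PP^1\to\PP^1$ be the cyclic cover of degree $\ell$ branched over $a$ and $b$. Apply Lemma \ref{lem:covers} to all the functions $f\circ\kappa_b$, and let $h$ and $\tau$ be the result.

The point $a$ is a cusp of $h\circ f$. By Corollary \ref{cor:comp}, the lift of $f$ by $\sigma_h$ is $\sigma f$, and $\varphi=\varphi_{h\circ f}$ extends $\varphi_f$. The lift of $f\circ\kappa_b$ is therefore $\sigma f\circ\kappa'_b$, where $\kappa'_b$ is cyclic of degree $\ell$ and branched over $\varphi(a)$ and $\varphi(b)$. This lift is isomorphic to $\tau f\circ\tau\kappa_b$.

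Each of these two covers has exactly two points of ramification index $\geq\ell$, namely the fixed points of its cyclic group. The isomorphism matches them, so it descends to an isomorphism $\nu_b$ with
\[
\sigma f\circ\nu_b=\tau f,\qquad \nu_b\{\tau a,\tau b\}=\{\varphi(a),\varphi(b)\}.
\]
Since $\nu_b$ sends cusps to cusps, $\nu_b(\tau b)=\varphi_f(b)$ and $\nu_b(\tau a)=\varphi(a)$. The $\nu_b$ are isomorphisms of covers that agree at the unramified point $\tau a$, so they are all equal. This common isomorphism identifies $\tau D$ with $\sigma D$.
\end{proof}

\subsection{Zariski Density}

\begin{theo}\label{theo:dense}
For $\sigma\in\GT$, exactly one of the following holds.
\begin{enumerate}
\item There is $\tau\in\Gq$ with $\sigma D=\tau D$ for all marked dessins of genus $0$.
\item The set $\sigma[x]$ is Zariski dense in $\M_{g,m}$ for all $(g,m)$ and all $x\in\M_{g,m}(k)$.
\end{enumerate}
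\end{theo}

\begin{proof}
In case (i) we have $\sigma[x]=\{\tau x\}$ on $\M_{0,4}$, so the two cases exclude each other. Suppose that (i) fails. By Proposition \ref{prop:rigid}, all the sets $\Lambda(\xi,\Xi)$ are infinite.

\emph{Genus $0$.} Let $x_1,\dots,x_m\in\PP^1(k)$ be distinct, and let $R$ be a finite set that contains none of them. We claim that the points $[\sigma D]$ are dense in $\M_{0,m}$ even when $D=(\PP^1,\beta,x_1,\dots,x_m)$ runs only through the dessins with $\beta$ separating $R$. For $m=3$ this is Lemma \ref{lem:belyi}.

To pass from $m$ to $m+1$, let $\beta$ have cusps $x_1,\dots,x_m$ and separate $R\cup\{x_{m+1}\}$. By induction, the images $x'\in\M_{0,m}$ of these dessins are dense. Fix one such $\beta$, and put $\xi=\beta(x_{m+1})$ and $\Xi=\beta(R)$. For every $h$ in the definition of $\Lambda(\xi,\Xi)$, the map $h\circ\beta$ has cusps $x_1,\dots,x_{m+1}$ and separates $R$. By Corollary \ref{cor:comp}, its image under $\sigma$ is the pointed curve $x'$ with one more point $z$, where $\sigma\beta(z)=\varphi_h(\xi)$. Infinitely many $z$ occur. So the closure of our set contains the fibres of $\M_{0,m+1}\to\M_{0,m}$ over a dense set, which proves the claim.

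\emph{Genus $g\geq1$.} Let $x=(X,x_1,\dots,x_m)$ and $d=2g+1$. Let $\mathcal H$ be the Hurwitz space of simply branched covers of $\PP^1$ of degree $d$ and genus $g$, with ordered branch points, and with $m$ marked points in distinct unramified fibres. It is finite \'etale over the configuration space of $2g+2d-2+m$ points on $\PP^1$. A generic pencil of degree $d$ shows that $\mathcal H\to\M_{g,m}$ is surjective. The space obtained by forgetting the order of the branch points is irreducible, by the theorem of Clebsch and Hurwitz \cite{Ful69}. So every component of $\mathcal H$ dominates $\M_{g,m}$.

Choose a point $p\colon X\to\PP^1$ of $\mathcal H$ above $x$, with configuration $y$. If the points of $y$ are cusps of a Belyi map $\beta\colon\PP^1\to\PP^1$, then $\beta\circ p$ is a Belyi map. The lift of $p$ by $\sigma_\beta$ is a point of $\mathcal H$ above $\varphi_\beta(y)$, and its image in $\M_{g,m}$ lies in $\sigma[x]$. As $\beta$ and the coordinate on the source of $\sigma\beta$ vary, the configurations $\varphi_\beta(y)$ are dense, by the genus $0$ case. Hence these lifts are dense in some component of $\mathcal H$, and $\sigma[x]$ is dense.
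\end{proof}

In genus $0$, all algebraic conditions thus define one and the same group.

\begin{cor}\label{cor:stab}
Let $Z\subset\M_{0,m}$ be a non-empty closed subvariety defined over $\QQ$, with $Z\neq\M_{0,m}$. Let $\mathcal N\subset\GT$ be the kernel of the action on marked dessins of genus $0$. Then
\[
\{\sigma\in\GT\ :\ \sigma[x]\subset Z\text{ for all }x\in Z(k)\}=\mathcal N\rtimes\Gq .
\]
\end{cor}

\begin{proof}
By Theorem \ref{theo:dense}, both sides consist of the elements that satisfy (i). One has $\mathcal N\cap\Gq=1$ because $\Gq$ acts faithfully on $\M_{0,4}(k)$.
\end{proof}

One may take for $Z$ the harmonic points $\{-1,\frac12,2\}\subset\M_{0,4}$, which underlie the harmonic equations of \cite{LS97,NT03}.

\section{Action on Stack Inertia}\label{sec:inertia}

We now prove Theorem (B). Theorem \ref{theo:dense} reduces it to an element of $\mathcal N$. Such an element transports the points of every curve, and we show that it must respect a $G$-action on them. Fix a non-trivial finite group $G$.

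\subsection{Transport of Points and $G$-Curves}

\begin{lem}\label{lem:transport}
Let $\sigma\in\mathcal N$, let $f\colon X\to\PP^1$ be a Belyi map, and let $\varpi\colon Y\to X$ be a finite cover with $Y$ of genus $\geq2$. Put $u=f\circ\varpi$. There are a cover $u'\colon Y'\to\PP^1$ and an injection $\psi\colon Y(k)\to Y'(k)$ with the following properties.
\begin{enumerate}
\item The cover $u'$ factors through $\sigma f$ and has the same degree and genus as $u$. One has $u'\circ\psi=u$.
\item For every cover $W\to Y$ with branch locus $B$, there is a cover $W'\to Y'$ with $W'\in\sigma[W]$. It has the same degree and monodromy group, and its branch locus is $\psi(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:belyi} there are normalised maps $h_n$ such that the cusp sets $S_n$ of $\beta_n=h_n\circ\dots\circ h_1$ exhaust $\PP^1(k)$. Put $\alpha_n=\sigma_{\beta_n}$. Since $\sigma\in\mathcal N$, this is a cuspidal automorphism of $(\PP^1,S_n)$ that fixes $S_n$ pointwise. By Corollary \ref{cor:comp}, $\alpha_n$ is a filling of $\alpha_{n+1}$, and the lift of $f$ by $\alpha_n$ is $\sigma f$.

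For large $n$ the cover $u$ is \'etale outside $S_n$, and we lift $\alpha_n$ along $u$. A lift of $\alpha_{n+1}$ fills to a lift of $\alpha_n$. So we can identify the lifted covers one after another with a single $u'\colon Y'\to\PP^1$, in such a way that the bijections of cusps extend each other. Their union is $\psi$, and (i) follows from Eq.~\eqref{eq:lift} and the transitivity of lifting.

For (ii), take $n$ so large that $u(B)\subset S_n$, and lift further along $W\to Y$. The resulting curve $W'$ carries the image under $\sigma$ of the Belyi map obtained by composing $W\to Y$ with $\beta_n\circ u$.
\end{proof}

\Par We use the Lefschetz theorem in the following form, see \cite[Thm.~1.1]{FL81}. Let $Z\subset\PP^N$ be smooth, irreducible and locally closed of dimension $n$. Then its intersection $C$ with a general linear subspace of codimension $n-1$ is smooth and irreducible of dimension $1$, and $\pi_1(C)\to\pi_1(Z)$ is surjective.

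\begin{lem}\label{lem:Gcurve}
Let $f\colon X\to\PP^1$ be a Belyi map with subgroup $H\subset\Pi$. There are a curve $Y$ of genus $\geq2$ with a faithful action of $G$, and a cover $\varpi\colon Y\to X$, such that $u=f\circ\varpi$ has the following properties.
\begin{enumerate}
\item The image of $\pi_1(u^{-1}T)\to\Pi$ is $H$.
\item For every $\gamma\neq1$ in $G$, the map $(u,u\circ\gamma)\colon Y\to\PP^1\times\PP^1$ is birational onto its image.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_1\to X$ be a double cover branched at six points that are not cusps. Let $f_1\colon X_1\to\PP^1$ be the composite, and put $X_1^\circ=f_1^{-1}T$. The curve $X_1$ has genus $\geq2$. The group $\pi_1(X_1^\circ)$ maps onto $H$, because the double cover is ramified over $f^{-1}T$.

Let $U\subset(X_1^\circ)^G$ be the open set where $f_1$ takes distinct values on the coordinates. The group $G$ acts freely on $U$ by translating the indices. So $U/G$ is smooth and quasi-projective of dimension $n=|G|$. Embed it in a projective space and cut it by a general linear subspace $\ell$ of codimension $n-1$. The preimage $Y^\circ\subset U$ of this section is connected, and $\pi_1(Y^\circ)\to\pi_1(U)$ is surjective. Let $Y$ be its smooth completion, and let $\varpi$ be the coordinate of index $1\in G$ followed by $X_1\to X$. As $\pi_1(U)\to\pi_1(X_1^\circ)$ is surjective, we obtain (i). Moreover $Y$ dominates $X_1$, so it has genus $\geq2$.

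The map in (ii) is the restriction of the map $q\colon U\to\PP^1\times\PP^1$ given by $f_1$ on two different coordinates. Let $y\in U$ have image $\bar y\in U/G$. The fibre $\Phi$ of $q$ through $y$ has dimension $n-2$. So a general $\ell$ through $\bar y$ meets the image of $\Phi$ only at $\bar y$. By the definition of $U$, the only point of $\Phi$ above $\bar y$ is $y$.

The pairs $(y,\ell)$ with $\bar y\in\ell$ form an irreducible variety, whose dimension exceeds that of the Grassmannian by one. We have just seen that the pairs for which $\Phi$ has a second point above $\ell$ form a constructible set that is not dense. A general $\ell$ therefore occurs in only finitely many of them. Hence $q$ is generically injective on $Y^\circ$, which proves (ii) in characteristic $0$.
\end{proof}

\subsection{Special Loci and the Absolute Galois Group}

Consider the following condition on $\sigma\in\GT$.
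\begin{enumerate}[label=$(\ast)$]
\item For all large $g$ and all $x\in\M_g(G)(k)$, every curve in $\sigma[x]$ has a non-trivial automorphism.
\end{enumerate}

\begin{lem}\label{lem:equiv}
In the situation of Lemma \ref{lem:transport}, suppose that $\sigma$ satisfies $(\ast)$ and that $G$ acts faithfully on $Y$. Then there are $\iota\in\Aut(Y')$ and $\gamma\neq1$ in $G$ such that $\iota\psi(y)=\psi(\gamma y)$ for infinitely many $y\in Y(k)$.
\end{lem}

\begin{proof}
Let $B\subset Y(k)$ be a union of free $G$-orbits, whose number is even and large. We first show that $\psi(B)$ is stable under a non-trivial automorphism of $Y'$.

There is a triple cover of $Y/G$ with monodromy $\mathfrak S_3$, simply branched exactly over $B/G$. To construct it, give the handles trivial monodromy, and give the branch points the monodromies $(23),(23),(12),\dots,(12)$. Let $W\to Y$ be its pull-back. Its monodromy group is normal in $\mathfrak S_3$ and contains a transposition, so it is $\mathfrak S_3$. Thus $W$ is connected, with branch locus $B$ and a faithful action of $G$, and
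\[
2g_W-2=3(2g_Y-2)+|B|.
\]

By $(\ast)$, the curve $W'$ of Lemma \ref{lem:transport} has an automorphism $\theta\neq1$. If $\theta$ did not preserve the subfield $k(Y')$, then this subfield and its image would generate $k(W')$. Both have index $3$ and genus $g_Y$, so Castelnuovo's inequality \cite[Thm.~3.11.3]{Sti09} would give $g_W\leq6g_Y+4$. This is false for large $B$. Hence $\theta$ induces an automorphism of $Y'$ that preserves the branch locus $\psi(B)$. It is non-trivial, because a triple cover with monodromy $\mathfrak S_3$ has no deck transformation.

Now suppose that for every $\iota\neq1$ in the finite group $\Aut(Y')$ there are infinitely many $y$ with $\iota\psi(y)\notin\psi(Gy)$. Choose such points $y_\iota$ with free orbits, one after another, so that none of the points $z_\iota=\iota\psi(y_\iota)$ lies in any of the sets $\psi(Gy_{\iota'})$. Since $\psi$ is injective, each step excludes only finitely many choices. Enlarge the union of these orbits to a set $B$ as above such that $\psi(B)$ contains no $z_\iota$. Then no $\iota\neq1$ preserves $\psi(B)$, a contradiction.

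So there is $\iota\neq1$ with $\iota\psi(y)\in\psi(Gy)$ for almost all $y$. As $\iota$ has finitely many fixed points, some $\gamma\neq1$ occurs for infinitely many $y$.
\end{proof}

\Par We can now characterise the Galois elements.

\begin{theo}\label{theo:inertia}
An element $\sigma\in\GT$ satisfies $(\ast)$ if and only if $\sigma\in\Gq$.
\end{theo}

\begin{proof}
Conjugate curves have isomorphic automorphism groups, so the elements of $\Gq$ satisfy $(\ast)$.

Conversely, let $\sigma$ satisfy $(\ast)$. The locus $\M_g(G)$ is non-empty for arbitrarily large $g$. For $g\geq3$ the curves with a non-trivial automorphism are not dense in $\M_g$. By Theorem \ref{theo:dense} there is $\tau\in\Gq$ with $\tau^{-1}\sigma\in\mathcal N$. This element again satisfies $(\ast)$. So we may assume $\sigma\in\mathcal N$, and we must prove $\sigma=1$.

Let $H\subset\Pi$ be an open normal subgroup, with Belyi map $f$. Take $Y$ and $u$ from Lemma \ref{lem:Gcurve}, then $Y'$, $u'$ and $\psi$ from Lemma \ref{lem:transport}, and finally $\iota$ and $\gamma$ from Lemma \ref{lem:equiv}. For infinitely many $y$ we have
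\[
\bigl(u'(\psi y),\,u'(\iota\psi y)\bigr)=\bigl(u(y),\,u(\gamma y)\bigr).
\]
So $(u',u'\circ\iota)$ and $(u,u\circ\gamma)$ have the same image, an irreducible curve whose normalisation is $Y$. This gives a morphism $\nu\colon Y'\to Y$ with $u\circ\nu=u'$. It is an isomorphism, since $\deg u=\deg u'$.

By Lemma \ref{lem:Gcurve}(i), the image of $\pi_1(u'^{-1}T)$ in $\Pi$ is then $H$. This image is contained in $\sigma H$, because $u'$ factors through $\sigma f$. The two subgroups have the same index, so $\sigma H=H$.

Thus $\sigma$ preserves every open normal subgroup of $\Pi$, hence every closed normal subgroup. By Jarden's theorem \cite{Jar80}, such an automorphism of a non-abelian free profinite group is inner. Therefore $\sigma=1$.
\end{proof}

\begin{cor}
The group $\Gq$ is the stabiliser in $\GT$ of the set of dessins whose underlying curve has a non-trivial automorphism.
\end{cor}

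\begin{rem}
Property (GT2) was used only to prove Proposition \ref{prop:sync}. Both theorems therefore hold for every $\mathfrak S_3$-symmetric cuspidal automorphism of $(\PP^1,\{0,1,\infty\})$ that fixes the three points and satisfies the conclusion of that proposition.
\end{rem}

\Par The $\chi$-conjugacy action of \cite{CM14} on the conjugacy classes of cyclic stack inertia depends only on the cyclotomic character. Theorem \ref{theo:inertia} shows that the position of the same cyclic strata among the Belyi points determines the whole of $\Gq$.

Two questions remain open here, and positive answers to both would give $\GT=\Gq$. The first is whether case (ii) of Theorem \ref{theo:dense} is impossible. To prove this for a given $\sigma$, it is enough to find one algebraic relation satisfied by $\sigma[x]$, for one curve $x$. The second is whether $\mathcal N$ is trivial, that is, whether $\GT$ acts faithfully on marked dessins of genus $0$, as $\Gq$ does. By Corollary \ref{cor:stab}, the harmonic points of $\M_{0,4}$ would then define $\Gq$ on their own.

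\begin{thebibliography}{HMT25}

\bibitem[Bel79]{Bel79} G.~V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 267--276.

\bibitem[CM14]{CM14} B.~Collas and S.~Maugeais, \emph{On Galois action on inertia stack of moduli spaces of curves}, arXiv:1412.4644.

\bibitem[Dri90]{Dri90} V.~G. Drinfel'd, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\bar\QQ/\QQ)$}, Algebra i Analiz \textbf{2} (1990), no.~4, 149--181.

\bibitem[Ful69]{Ful69} W.~Fulton, \emph{Hurwitz schemes and irreducibility of moduli of algebraic curves}, Ann. of Math. \textbf{90} (1969), 542--575.

\bibitem[FL81]{FL81} W.~Fulton and R.~Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. \textbf{862}, Springer, 1981, 26--92.

\bibitem[Gro97]{Gro97} A.~Grothendieck, \emph{Esquisse d'un programme}, in Geometric Galois Actions~1, London Math. Soc. Lecture Note Ser. \textbf{242}, 1997, 5--48.

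\bibitem[HJ63]{HJ63} A.~W. Hales and R.~I. Jewett, \emph{Regularity and positional games}, Trans. Amer. Math. Soc. \textbf{106} (1963), 222--229.

\bibitem[HS00]{HS00} D.~Harbater and L.~Schneps, \emph{Fundamental groups of moduli and the Grothendieck--Teichm\"uller group}, Trans. Amer. Math. Soc. \textbf{352} (2000), 3117--3148.

\bibitem[HM22]{HM22} Y.~Hoshi and S.~Mochizuki, \emph{Topics surrounding the combinatorial anabelian geometry of hyperbolic curves II: Tripods and combinatorial cuspidalization}, Lecture Notes in Math. \textbf{2299}, Springer, 2022.

\bibitem[HMT25]{HMT25} Y.~Hoshi, S.~Mochizuki and S.~Tsujimura, \emph{Combinatorial construction of the absolute Galois group of the field of rational numbers}, J. Math. Sci. Univ. Tokyo \textbf{32} (2025), 1--125.

\bibitem[Iha94]{Iha94} Y.~Ihara, \emph{On the embedding of $\mathrm{Gal}(\bar\QQ/\QQ)$ into $\GT$}, in The Grothendieck Theory of Dessins d'Enfants, London Math. Soc. Lecture Note Ser. \textbf{200}, 1994, 289--321.

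\bibitem[Jar80]{Jar80} M.~Jarden, \emph{Normal automorphisms of free profinite groups}, J. Algebra \textbf{62} (1980), 118--123.

\bibitem[LS97]{LS97} P.~Lochak and L.~Schneps, \emph{A cohomological interpretation of the Grothendieck--Teichm\"uller group}, Invent. Math. \textbf{127} (1997), 571--600.

\bibitem[Moc04]{Moc04} S.~Mochizuki, \emph{Noncritical Belyi maps}, Math. J. Okayama Univ. \textbf{46} (2004), 105--113.

\bibitem[Moc07]{Moc07} S.~Mochizuki, \emph{A combinatorial version of the Grothendieck conjecture}, Tohoku Math. J. \textbf{59} (2007), 455--479.

\bibitem[NT03]{NT03} H.~Nakamura and H.~Tsunogai, \emph{Harmonic and equianharmonic equations in the Grothendieck--Teichm\"uller group}, Forum Math. \textbf{15} (2003), 877--892.

\bibitem[Pop19]{Pop19} F.~Pop, \emph{Finite tripod variants of I/OM: on Ihara's question/Oda--Matsumoto conjecture}, Invent. Math. \textbf{216} (2019), 745--797.

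\bibitem[Sch06]{Sch06} L.~Schneps, \emph{Automorphisms of curves and their role in Grothendieck--Teichm\"uller theory}, Math. Nachr. \textbf{279} (2006), 656--671.

\bibitem[Sch26]{Sch26} L.~Schneps, \emph{Closed open problems on profinite $\GT$}, arXiv:2612.42966.

\bibitem[Spe75]{Spe75} J.~Spencer, \emph{Restricted Ramsey configurations}, J. Combin. Theory Ser.~A \textbf{19} (1975), 278--286.

\bibitem[Sti09]{Sti09} H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Grad. Texts in Math. \textbf{254}, Springer, 2009.

\bibitem[Tsu20]{Tsu20} S.~Tsujimura, \emph{Combinatorial Belyi cuspidalization and arithmetic subquotients of the Grothendieck--Teichm\"uller group}, Publ. Res. Inst. Math. Sci. \textbf{56} (2020), 779--829.

\bibitem[Woo06]{Woo06} M.~M. Wood, \emph{Belyi-extending maps and the Galois action on dessins d'enfants}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006), 721--737.

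\end{thebibliography}

\end{document}
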